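\documentclass[12pt, a4paper]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Non-rational divisors over terminal singularities]{Non-rational divisors of low discrepancy over three-dimensional terminal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every three-dimensional terminal singularity has at most two non-rational exceptional divisors of discrepancy at most one, and we find the sharp bounds on their number and genus for each type of singularity. No non-degeneracy is assumed.
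\end{abstract}
\maketitle

\section{Introduction}
Exceptional divisors of small discrepancy control much of the explicit birational geometry of threefolds. Let $P\in X$ be a three-dimensional terminal singularity over $\Cc$. We call a prime divisor $E$ over $X$ \emph{low} if its center is $P$ and $a(E,X)\leq1$. Low divisors exist by Kawamata \cite{ka} and Markushevich \cite{ma}, and they appear on every resolution whose exceptional locus is a divisor. The resolution of terminal singularities by J. A. Chen \cite{c} and the factorization of flips by Chen and Hacon \cite{ch} both proceed by extracting low divisors.

By Reid \cite[Corollary 2.14]{r1}, a low divisor is birational to $C\times\Pp^1$ for a smooth projective curve $C$. The problem, studied by Prokhorov and Stepanov, is to decide how many low divisors can be non-rational and how complicated the curves $C$ can be. Prokhorov \cite{p} proved that all low divisors over a $cA/r$ point are rational. Stepanov settled the types $cD$ and $cAx/2$ and some subtypes of $cD/2$ and $cD/3$; see \cite{s1,s2}. He treated the types $cE_6$, $cE_7$, $cE_8$, $cAx/4$, $cE/2$ and the remaining subtypes of $cD/2$ and $cD/3$ by toric resolution, assuming that the standard equation is non-degenerate with respect to its Newton diagram. The degenerate case was left open.

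In this paper we solve the problem for all terminal singularities. Let $N(P)$ be the number of non-rational low divisors over $P$.

\begin{thm}\label{mthm}
Let $P\in X$ be a three-dimensional terminal singularity. Then $N(P)\leq2$, and every low divisor is birational to $C\times\Pp^1$ with $C$ of gonality at most three. More precisely, the following bounds hold, and each of them is attained.
\[\begin{tabular}{l|c|l}
Type of $P$ & bound on $N(P)$ & non-rational curves $C$\\\hline
$cA/r$ & $0$ & none\\
$cAx/2$, $cD$ & $1$ & double covers of $\Pp^1$, of unbounded genus\\
$cAx/4$, $cD/2$ & $2$ & double covers of $\Pp^1$, of unbounded genus\\
$cE_6$ & $1$ & genus $1$\\
$cE_7$ & $1$ & genus $\leq3$\\
$cE_8$ & $2$ & genus $\leq4$\\
$cD/3$ & $2$ & genus $1$\\
$cE/2$ & $2$ & genus $\leq3$
\end{tabular}\]
In the last three rows, if $N(P)=2$ then both curves are elliptic.
\end{thm}

The bound for $cE_8$ differs from the one in the literature. It is stated in \cite[Theorem 2.2]{s1} (we refer to the arXiv version) that $N(P)\leq1$ for non-degenerate $cE$ points. That statement needs to be corrected.

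\begin{ex}\label{two}
The $cE_8$ singularity
\[x^2+y^3+z^5+z^3u^4+u^{12}=0\]
is non-degenerate and is in the standard form of \cite{s1}. The blow-ups with weights $(5,4,2,1)$ and $(6,4,3,1)$ have reduced and irreducible exceptional divisors, of discrepancies $12-1-10=1$ and $14-1-12=1$. In the chart $u=1$ these divisors are the products of $\A^1$ with the curves $x^2+z^3(z^2+1)=0$ and $x^2+y^3+1=0$. Both curves have geometric genus one. The weight $(5,4,2,1)$ is missing from the list in \cite[Theorem 2.3]{s1}.
\end{ex}

For two of the types the extremal case can be read directly from the equation. A point of type $cE/2$ or $cD/3$ has the form
\[(x^2=y^3+f(z,u)y+g(z,u))\subset\A^4_{(x,y,z,u)}/\tfrac1r(3,2,1,1),\]
with $r=2$ or $r=3$ respectively. Given a linear factor of the leading form of $g$, take it as the coordinate $z$ and write $f(0,u)=f_0u^4+\cdots$ and $g(0,u)=g_0u^6+\cdots$. Let $\Gamma_z$ be the cubic curve $x^2=y^3+f_0y+g_0$.

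\begin{thm}\label{crit}
Assume that $P$ is of type $cE/2$ or $cD/3$. Then $N(P)=2$ if and only if one of the following holds.
\begin{enumerate}[(1)]
\item The leading form of $g$ has a linear factor $z$ of multiplicity at least three, and $\Gamma_z$ is smooth. The two divisors are ruled over $\Gamma_z$ and have discrepancies $\frac1r$ and $\frac2r$.
\item $r=2$, the leading form of $g$ has two non-proportional double factors $z$ and $z'$, and $\Gamma_z$ and $\Gamma_{z'}$ are smooth. The two divisors are ruled over these curves and have discrepancy $\frac12$.
\end{enumerate}
\end{thm}

The idea of the proof is as follows. We do not resolve $X$. Instead we project it to a quotient $B/G$ of the $(z,u)$-plane, so that the generic fiber is a conic or an elliptic curve. A low divisor restricts to a valuation $v$ of $B/G$, and a discrepancy formula shows that a non-rational low divisor is a component of the closed fiber of a standard model of the generic fiber over the valuation ring of $v$. Apart from constant families of elliptic curves, its non-rationality comes from the Galois action on the geometric components of that fiber. In the conic case at most two valuations $v$ can contribute. Over a $cE$ point the possible valuations form a tree, and a concavity property limits the number of vertices that contribute.

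Running Tate's algorithm over divisors of the base is a familiar technique for elliptic threefolds \cite{mi2}, and the covers that we meet are the monodromy covers of \cite{gm}. The tree is a part of the valuative tree of \cite{fj}.

Section \ref{spre} contains the normal forms and the discrepancy formula. We treat the conic case in Section \ref{scon} and set up the elliptic case in Section \ref{sell}. Points of type $cE$ are studied in Section \ref{sce}. In Section \ref{snon} we study the types $cE/2$ and $cD/3$ and finish the proofs of both theorems.

\section{Preliminaries}\label{spre}
\subsection{Conventions}
We work over $\Cc$ and use the terminology of \cite{km}. Divisors over $X$ are identified with their valuations. The genus of a curve always means its geometric genus.

Let $E$ be an integral curve over $\kappa=\Cc(s)$. Its \emph{constant field} is the algebraic closure of $\kappa$ in its function field. If the constant field is $\Cc(C)$ and $E$ has genus zero over it, then by Tsen's theorem the function field of $E$ is that of $C\times\Pp^1$.

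\subsection{Terminal singularities}\label{snf}
By Reid and Mori \cite{mo,r2}, a terminal singularity of index $r$ is the quotient of an isolated hypersurface singularity $\tilde X\subset\A^4_{(x,y,z,u)}$ by a cyclic group $G$ of order $r$, acting freely outside the origin. If it is not of type $cA/r$, it has one of the following forms, where $f$ and $g$ are functions of $z$ and $u$ and the equation is semi-invariant.
\[\begin{tabular}{l|l|l|l}
Type & equation & action & conditions\\\hline
$cAx/2$ & $x^2+y^2+g=0$ & $\frac12(0,1,1,1)$ &\\
$cAx/4$ & $x^2+y^2+g=0$ & $\frac14(1,3,1,2)$ &\\
$cD$ & $x^2+zy^2+fy+g=0$ & trivial &\\
$cD/2$ & $x^2+zy^2+fy+g=0$ & $\frac12(1,1,0,1)$ &\\\hline
$cE_6$ & $x^2=y^3+fy+g$ & trivial & $\ord f\geq3$, $\ord g=4$\\
$cE_7$ & $x^2=y^3+fy+g$ & trivial & $\ord f=3$, $\ord g\geq5$\\
$cE_8$ & $x^2=y^3+fy+g$ & trivial & $\ord f\geq4$, $\ord g=5$\\
$cE/2$ & $x^2=y^3+fy+g$ & $\frac12(3,2,1,1)$ & $\ord f\geq4$, $\ord g=4$\\
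$cD/3$ & $x^2=y^3+fy+g$ & $\frac13(3,2,1,1)$ & $\ord f\geq4$, $\ord g=3$
\end{tabular}\]
We list only the conditions that we use. The divisors centered at $P$, their discrepancies and their function fields depend only on the completed local ring. By equivariant finite determinacy we may therefore assume that $f$ and $g$ are polynomials.

The rows $cD$ and $cD/2$ need a comment. In both cases the equation is $x^2+F(y,z,u)=0$ with $\ord F=3$. After a linear change, the cubic part of $F$ is $zy^2$ plus terms of degree at most one in $y$. For $cD$ this is because the cubic part is not a cube, so the corresponding plane cubic has a smooth point. For $cD/2$ the cubic part in Mori's normal form contains $zy^2$ or $zyu$, and in the second case we substitute $u+y$ for $u$. Now let $y^2h$ be a term of $F$ of degree at least four. The equivariant substitution $z\mapsto z-h$ removes it, and creates only terms of higher degree, or of the same degree and lower degree in $y$. Repeating this and using finite determinacy gives the stated form.

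Conversely, an isolated hypersurface singularity in one of Mori's normal forms, with an action that is free outside the origin, has a terminal quotient \cite[\S6]{ksb}. This applies to all the examples below.

The form
\[\Omega=dz\wedge du\wedge\frac{dy}{x}\]
generates the canonical sheaf of $\tilde X$, and $\Omega^{\otimes r}$ generates $\mathcal O_X(rK_X)$ at $P$. Thus $a(E,X)=\frac1r\ord_E\Omega^{\otimes r}$ for every divisor $E$ centered at $P$.

\subsection{Valuations of the base}
Let $B=\A^2_{(z,u)}$ and $K=\Cc(B)^G$. In every row $G$ acts faithfully on $B$, so every character of $G$ is the character of a monomial in $z$ and $u$.

A \emph{base valuation} is a divisorial valuation $v$ of $K$, with value group $\Z$, centered at the origin of $B/G$. We denote its valuation ring by $R_v$ and its residue field by $\kappa(v)$. Exceptional curves over quotient surface singularities are rational, so $\kappa(v)\cong\Cc(s)$. The restriction of a divisorial valuation to a subfield is trivial or divisorial. Hence for every divisor $E$ centered at $P$ we have
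\[\ord_E|_K=ev\]
for a base valuation $v$ and an integer $e\geq1$. We say that $E$ \emph{lies over} $v$.

We fix an extension of $v$ to $\Cc(B)$ and denote it by $v$ again. It is a rational multiple of a divisorial valuation. Let $A(v)$ be its log discrepancy on $B$, scaled by the same factor. If $h\,dz\wedge du$ is an invariant rational form, the Hurwitz formula gives
\begin{equation}\label{hur}
\ord_v(h\,dz\wedge du)=A(v)+v(h)-1.
\end{equation}

\begin{lem}\label{val}
Let $v$ be a base valuation and let $z,u$ be semi-invariant coordinates on $B$.
\begin{enumerate}[(1)]
\item $A(v)-v(z)-v(u)$ is a non-negative integer. It is zero if and only if $v$ is monomial in $z,u$.
\item If $v(u)$ generates the value group of $v$ on $\Cc(B)$, then $v$ is monomial in $z-\phi(u),u$ for some $\phi\in u\Cc[u]$.
\end{enumerate}
\end{lem}
\begin{proof}
The number in (1) is an integer by \eqref{hur} with $h=1/zu$. It is the log discrepancy of $v$ for the toric pair $(B,(zu=0))$, which gives the other assertions. In (2) we have $v(z)\geq v(u)$. So the center of $v$ on the blow-up of the origin is either the exceptional curve or a point with local coordinates $z/u-\lambda,u$. In the second case we repeat the argument. The process stops because $v$ is divisorial.
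\end{proof}

The field $\Cc(X)$ is the function field of a curve over $K$. Discrepancies can be computed on any regular model of this curve, whether or not the model maps to $X$.

\begin{lem}\label{disc}
Let $v$ be a base valuation and let $\Y\to\Spec R_v$ be a regular, flat and proper model of $\Cc(X)/K$. Let $H\subset\Y$ be a regular horizontal divisor, possibly empty, and assume that $\omega_{\Y/R_v}(H)$ is generated by a form $\eta$. Assume that $\Omega=h\,dz\wedge du\wedge\eta$ with $h\in\Cc(B)$ semi-invariant, and put
\[\beta(v)=A(v)+v(h)-1.\]
If $E$ is centered at $P$ and $\ord_E|_K=ev$, then
\[a(E,X)=e\beta(v)+a(E,\Y,H).\]
Suppose moreover that $\beta(v)>0$ and that $E$ is low. Then $a(E,X)=e\beta(v)$, and $E$ is either a component of the closed fiber of $\Y$, of multiplicity $e$, or a projective line over the residue field of a closed point of $H$.
\end{lem}
\begin{proof}
Let $\sigma=h'\,dz\wedge du$ generate $\Omega^2_{R_v/\Cc}$. Then $\sigma\wedge\eta$ generates $\omega_{\Y}(H)$. We have $\Omega=(h/h')\,\sigma\wedge\eta$, and $v(h/h')=\beta(v)$ by \eqref{hur}. This gives the formula.

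The scheme $\Y$ is regular of dimension two and $H$ is regular. Blowing up a closed point gives discrepancy $0$ if the point lies on $H$ and discrepancy $1$ otherwise. By induction $a(E,\Y,H)$ is a non-negative integer. It vanishes only if $E$ is a divisor on $\Y$, or is obtained by repeatedly blowing up closed points of the proper transform of $H$. These proper transforms are isomorphic to $H$. Finally, $\beta(v)>0$ and $a(E,X)\leq1$ force $a(E,\Y,H)=0$.
\end{proof}

\subsection{Kodaira fibers}
We recall the output of Tate's algorithm \cite{t}; see also \cite[\S9.4 and \S10.2]{l}. Let $R\supset\Cc$ be a discrete valuation ring with valuation $v$, uniformizer $\pi$ and residue field $\kappa$. Consider an elliptic curve $x^2=y^3+f'y+g'$ such that
\[\ve=\min\{v(f')/4,\ v(g')/6\}\]
satisfies $0\leq\ve<1$. Let $\bar f$ and $\bar g$ be the residues of $\pi^{-4\ve}f'$ and $\pi^{-6\ve}g'$, where the residue is taken to be zero if the exponent is not an integer. They are not both zero.

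\begin{pro}\label{tate}
Let $\Y$ be the minimal regular model. Then $dy/x$ generates $\omega_{\Y/R}$, and the morphism from $\Y$ to the Weierstrass model contracts the non-identity components of the closed fiber to the singular point.

If $\ve=0$ and $4\bar f^3+27\bar g^2\neq0$, the closed fiber is the elliptic curve $x^2=y^3+\bar fy+\bar g$. Otherwise every component has genus zero over its constant field, and the following hold.
\begin{enumerate}[(1)]
\item If $\ve=0$ (type $I_n$), all constant fields are contained in $\kappa(\sqrt{\bar g})$.
\item If $\ve=\frac16,\frac14,\frac34,\frac56$ (types $II$, $III$, $III^*$, $II^*$), all constant fields equal $\kappa$.
\item If $\ve=\frac13,\frac23$ (types $IV$, $IV^*$), the non-identity components of multiplicity one correspond to the irreducible factors of $T^2-\bar g$. For $\ve=\frac13$ all components have multiplicity one.
\item If $\ve=\frac12$ and $T^3+\bar fT+\bar g$ is separable (type $I_0^*$), the non-identity components of multiplicity one correspond to its irreducible factors. The multiple component has constant field $\kappa$.
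\item Suppose that $\ve=\frac12$ and that this cubic has a double root $t$. Suppose also that $\kappa\subset R$ is a coefficient field, and expand $f'=\sum f_i\pi^i$ and $g'=\sum g_i\pi^i$. If $tf_3+g_4\neq0$, the type is $I_1^*$. Two components of multiplicity one have constant field $\kappa$, and the others of multiplicity one correspond to the irreducible factors of $T^2-(tf_3+g_4)$.
\end{enumerate}
The identity component has constant field $\kappa$. The component corresponding to an irreducible polynomial $Q$ has constant field $\kappa[T]/(Q)$.
\end{pro}

\begin{lem}\label{const}
Assume that $\ve=0$, $\kappa=\Cc(s)$, and that $\bar f,\bar g$ are polynomials in $s$ with $\deg\bar f\leq3$ and $\deg\bar g\leq5$. Then the closed fiber has a component which is a non-rational surface if and only if $\bar f$ and $\bar g$ are constant and the curve $\Gamma=(x^2=y^3+\bar fy+\bar g)$ is smooth. In this case the fiber is irreducible and birational to $\Gamma\times\Pp^1$.
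\end{lem}
\begin{proof}
If $4\bar f^3+27\bar g^2=0$, then $\bar f=-3t^2$ and $\bar g=2t^3$ for a polynomial $t$ of degree at most one. So $\kappa(\sqrt{\bar g})=\kappa(\sqrt t)$ is rational, and all components are rational. Suppose that the discriminant is non-zero and that $\bar f,\bar g$ are not both constant. Regard them as binary forms of degrees $4$ and $6$. There is no point of $\Pp^1$ where they vanish to orders at least $4$ and $6$. They therefore define a minimal Weierstrass fibration with fundamental line bundle $\mathcal O(1)$, which is a rational surface \cite{mi}. The constant case is clear.
\end{proof}

\section{Conic fibrations}\label{scon}
In this section $P$ is of type $cAx/2$, $cAx/4$, $cD$ or $cD/2$. The equation is
\[x^2+\alpha y^2+fy+g=0,\]
with $\alpha=1$ and $f=0$ for the first two types, and $\alpha=z$ for the other two. Put $\delta=g-f^2/4\alpha$. It is non-zero because the singularity is isolated.

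\begin{pro}\label{conic}
A non-rational low divisor lies over one of the following monomial valuations.
\[\begin{tabular}{l|l|l}
Type & $(v(z),v(u))$ & discrepancy\\\hline
$cAx/2$ & $(1/2,1/2)$ & $1/2$\\
$cAx/4$ & $(1/4,1/2)$, $(3/4,1/2)$ & $1/4$, $3/4$\\
$cD$ & $(1,1)$ & $1$\\
$cD/2$ & $(1,1/2)$, $(1,1)$ & $1/2$, $1$
\end{tabular}\]
Over each of them there is at most one such divisor, and it is ruled over a double cover of $\Pp^1$.
\end{pro}
\begin{proof}
Fix a base valuation $v$. Choose semi-invariants $h_1,h_2\in\Cc(B)$ with the characters of $x$ and $y$, and put $x=h_1p$ and $y+f/2\alpha=h_2q$. Then $\Cc(X)=K(p,q)$, where
\[p^2=bq^2+c,\qquad b=-\alpha h_2^2/h_1^2\in K,\qquad c=-\delta/h_1^2\in K.\]
Moreover $\Omega=(h_2/h_1)\,dz\wedge du\wedge\eta$ with $\eta=dq/p$. Multiplying $h_1$ and $h_2$ by elements of $K$, we may assume that $v(b),v(c)\in\{0,1\}$. If both equal $1$, we replace $(p,q,c)$ by $(q,p/b,-c/b)$. This preserves the form of the equation and the relative form $\eta$. So we may assume that $v(b)+v(c)\leq1$.

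Let $\Y\subset\Pp^2_{R_v}$ be the closure of this conic and let $H\cong\Spec R_v[T]/(T^2-b)$ be its divisor at infinity. Both are regular, and $\eta$ generates $\omega_{\Y/R_v}(H)$. In Lemma \ref{disc} we have
\[\beta(v)=\theta(v)-1+\tfrac12v(b),\qquad\text{where }\theta(v)=A(v)-\tfrac12v(\alpha).\]
Let $L=K(\sqrt b)$, so that $v(b)=1$ exactly when $v$ ramifies in $L$. We have the following data.
\[\begin{tabular}{l|l|l|l}
Type & values of $v$ & $L$ & $v(b)=1$ if and only if\\\hline
$cAx/2$ & $v(z)\in\frac12\Z$, $v(u)-v(z)\in\Z$ & $\Cc(z,u)$ & $v(u)\notin\Z$\\
$cAx/4$ & $v(z)\in\frac14\Z$, $v(u)-2v(z)\in\Z$ & $\Cc(z^2,u)$ & $v(u)\notin\Z$\\
$cD$ & $v(z),v(u)\in\Z$ & $\Cc(\sqrt z,u)$ & $v(z)$ is odd\\
$cD/2$ & $v(z)\in\Z$, $v(u)\in\frac12\Z$ & $\Cc(\sqrt z,u^2)$ & $v(z)$ is odd
\end{tabular}\]
By Lemma \ref{val} (1),
\begin{equation}\label{theta}
\theta(v)\geq v(z)+v(u)-\tfrac12v(\alpha),
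\end{equation}
and the difference is at least one unless $v$ is monomial. By the table, the right-hand side is at least $\frac32$ if $v(b)=0$, and at least $\frac34$ if $v(b)=1$. Hence $\beta(v)>0$ in all cases, and Lemma \ref{disc} describes the low divisors over $v$.

Suppose that $v(b)=0$. The closed fiber is a smooth conic or is given by $p^2=\bar bq^2$. So every low divisor over $v$ has genus zero over a subfield of $\kappa(v)(\sqrt{\bar b})$. This field is the residue field of an extension of $v$ to $L$. That extension is a divisorial valuation centered at the origin of a plane with function field $L$, so its residue field is rational. Thus all low divisors over $v$ are rational.

Suppose that $v(b)=1$. The closed point of $H$ has residue field $\kappa(v)$, and the closed fiber is given by $p^2=\bar c$ with $\bar c\neq0$. So a non-rational low divisor $E$ over $v$ must be the whole closed fiber, and its constant field is $\kappa(v)(\sqrt{\bar c})$. We have $a(E,X)=\theta(v)-\frac12\leq1$. Since $\frac34+1>\frac32$, equality holds in \eqref{theta} and $v$ is monomial. The solutions of $\theta(v)\leq\frac32$ with $v(b)=1$ are those in the statement.
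\end{proof}

\begin{ex}\label{excon}
Assume that $f=0$, that $v$ is listed in Proposition \ref{conic}, and that $v(g)>v(\alpha)$. Along the closed fiber of $\Y$, the orders of $x^2$ and $\alpha y^2$ are $v(g)$ and $v(g)+1$, in some order. So its components are centered at $P$ and are low. We can take $h_1,h_2$ to be monomials. Then $\bar c$ is the initial form of $g$ times a Laurent monomial, and it is a Laurent polynomial in a monomial generator $s$ of $\kappa(v)$. For $n\geq3$ take
\[\begin{tabular}{l|l|l}
Type & $g$ & $s$\\\hline
$cAx/2$ & $z^{2n}+u^{2n}$ & $z/u$\\
$cAx/4$ & $u(z^{2n}+u^n)(z^{2n}+u^{3n})$ & $z^2/u$, $z^2/u^3$\\
$cD$ & $z^n+u^n$ & $z/u$\\
$cD/2$ & $(z^n+u^{2n})(z^{2n}+u^{2n})$ & $z/u^2$, $z^2/u^2$
\end{tabular}\]
In every case $\bar c$ has at least $n$ simple non-zero roots. So every listed valuation carries a low divisor ruled over a curve of genus at least $(n-2)/2$.
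\end{ex}

\section{Elliptic fibrations}\label{sell}
From now on $\tilde X$ is given by $x^2=y^3+fy+g$, and $G$ acts with weights $\frac1r(3,2,1,1)$, where $r\in\{1,2,3\}$. The discriminant $4f^3+27g^2$ is non-zero because the singularity is isolated. For a base valuation $v$ put
\[\mu=\min\{v(z),v(u)\}\in\tfrac1r\Z,\qquad w=A(v)-\mu.\]
Quotients of linear forms are invariant, so all non-zero linear forms have values in $\mu+\Z$. By Lemma \ref{val} (1), $w-\mu$ is a non-negative integer.

Let $k$ be the largest number in $\mu+\Z$ with $v(f)\geq4k$ and $v(g)\geq6k$. Choose $h\in\Cc(B)$ with the character of $u$ and with $v(h)=k$. The invariant functions $x/h^3$ and $y/h^2$ satisfy the Weierstrass equation over $R_v$ with coefficients
\[f'=f/h^4,\qquad g'=g/h^6.\]
It has $0\leq\ve<1$. Let $\Y_v$ be its minimal regular model.

\begin{defn}
A base valuation $v$ is \emph{admissible} if
\[\mu\leq1,\qquad v(f)\geq4(w-1),\qquad v(g)\geq6(w-1).\]
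It is \emph{marked} if some non-rational low divisor lies over it.
\end{defn}

\begin{pro}\label{ell}
Let $v$ be a base valuation.
\begin{enumerate}[(1)]
\item We have $v(f)\leq w\ord f$, $v(g)\leq w\ord g$ and $k\leq w-1$. In particular $k=w-1$ if $v$ is admissible.
\item If a low divisor $E$ lies over $v$, then $v$ is admissible and $E$ is a component of the closed fiber of $\Y_v$. If $e$ is its multiplicity, then $a(E,X)=e\mu$.
\item Conversely, let $v$ be admissible and let $E$ be a component of multiplicity one. If $k>0$, or if $k=0$ and $E$ is not the identity component, then $E$ is low.
\end{enumerate}
\end{pro}
\begin{proof}
Take $u$ to be a general linear form, so that $v(u)=\mu$. If $g\neq0$, then $g(z,0)$ has order $n=\ord g$. By inversion of adjunction the pair $(B,(u=0)+\frac1n(g=0))$ is log canonical near the origin. This gives $v(g)\leq nw$, and the same argument applies to $f$. Since $\ord g\leq5$ or $\ord f=3$, we get $k\leq\frac56w<w$. As $w-k$ is an integer, (1) follows.

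Apply Lemma \ref{disc} to $\Y_v$, with $H$ empty and $\eta$ the generator in Proposition \ref{tate}. We have $\Omega=h^{-1}dz\wedge du\wedge\eta$, so
\[\beta(v)=A(v)-k-1=\mu+(w-1-k)>0.\]
Hence a low divisor is a component of the closed fiber, and its discrepancy is $e\beta(v)$. The inequality $\beta(v)\leq1$ holds only if $k=w-1$ and $\mu\leq1$. This proves (2).

For (3) it remains to check that $E$ is centered at $P$. Its generic point maps to the affine part of the Weierstrass model, so $x/h^3$ and $y/h^2$ are regular along $E$. This suffices if $k>0$. If $k=0$, then $f'$ and $g'$ have positive values, and a non-identity component maps to the singular point $x=y=0$.
\end{proof}

\section{Points of type $cE$}\label{sce}
In this section $r=1$. Admissible valuations have $\mu=1$, so low divisors are components of multiplicity one.

\subsection{The tree of valuations}
Choose linear coordinates such that $u$ does not divide the leading form of $g$ (for $cE_6$ and $cE_8$) or of $f$ (for $cE_7$). If $v(z)=1<v(u)$, then $w\geq2$, while $v(g)\leq5$ or $v(f)=3$. Such a valuation is not admissible. So every admissible valuation has $v(u)=1$. By Lemma \ref{val} (2) it is one of the monomial valuations
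\[v_{\phi,\ell}:\qquad v(u)=1,\quad v(z-\phi(u))=\ell,\]
where $\ell\geq1$ is an integer and $\phi\in u\Cc[u]$ is determined modulo $u^\ell$. Here $w=\ell$.

The valuations $v_{\phi,\ell}$ are the vertices of a tree. The root is $v_{0,1}$, and the \emph{child of $v_{\phi,\ell}$ in the direction} $\lambda\in\Cc$ is $v_{\phi+\lambda u^\ell,\ell+1}$. For a vertex $v=v_{\phi,\ell}$ put
\[m(v)=\min\{v(f)/4,\ v(g)/6\},\qquad\rho(v)=\ell-m(v).\]
Substitute $z=\phi(u)+u^\ell s$, so that $\kappa(v)=\Cc(s)$. Let $\bar f(s)$ be the coefficient of $u^{4m(v)}$ in $f$ and let $\bar g(s)$ be the coefficient of $u^{6m(v)}$ in $g$. These polynomials are not both zero. Define
\[d(v)=\max\Big\{\frac{\deg\bar f}{4},\frac{\deg\bar g}{6}\Big\},\qquad d_\lambda(v)=\min\Big\{\frac{\ord_\lambda\bar f}{4},\frac{\ord_\lambda\bar g}{6}\Big\},\]
where $\deg0=-\infty$ and $\ord_\lambda0=\infty$. Counting the roots of a non-zero member of $\{\bar f,\bar g\}$, we see that
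\begin{equation}\label{sum}
\sum_{\lambda\in\Cc}d_\lambda(v)\leq d(v).
\end{equation}
The vertex $v$ is admissible if and only if $\rho(v)\leq1$. In that case we take $h=u^{\ell-1}$ and $\pi=u$. Then $\ve=1-\rho(v)$, and $\bar f,\bar g$ are the residues in Proposition \ref{tate}.

\begin{lem}\label{conc}
Let $v'$ be the child of $v$ in the direction $\lambda$. Then
\[\rho(v')\geq\rho(v)+1-d_\lambda(v)\qquad\text{and}\qquad d(v')\leq d_\lambda(v).\]
If the first inequality is an equality, then so is the second.
\end{lem}
\begin{proof}
Expand $f$ and $g$ in monomials $z_1^pu^q$, where $z_1=z-\phi-\lambda u^\ell$. Let $M(\tau)$ be the minimum of the affine functions $(p\tau+q)/4$ over the monomials of $f$ and $(p\tau+q)/6$ over the monomials of $g$. The function $M$ is concave, with $M(\ell)=m(v)$ and $M(\ell+1)=m(v')$. Its right derivative at $\ell$ is $d_\lambda(v)$, and its left derivative at $\ell+1$ is $d(v')$. Therefore
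\[d(v')\leq m(v')-m(v)\leq d_\lambda(v).\]
If equality holds on the right, then $M$ is affine on $[\ell,\ell+1]$, and equality holds on the left.
\end{proof}

At the root we have
\[(\rho,d)=(\tfrac13,\tfrac23)\text{ for }cE_6,\qquad(\tfrac14,\tfrac34)\text{ for }cE_7,\qquad(\tfrac16,\tfrac56)\text{ for }cE_8.\]
By Lemma \ref{conc} and \eqref{sum}, $d$ does not increase from a vertex to its children. In particular $d\leq\frac56$, $\deg\bar f\leq3$ and $\deg\bar g\leq5$ at every vertex, and $\rho$ increases by at least $\frac16$ at each step. A vertex other than the root has $\rho\geq\frac23$ for $cE_6$, $\rho\geq\frac12$ for $cE_7$, and $\rho\geq\frac13$ for $cE_8$.

\subsection{Marked vertices}
\begin{lem}\label{mark}
Let $v$ be a marked vertex. Then exactly one non-rational low divisor lies over $v$. If it is ruled over $C$, one of the following holds.
\begin{enumerate}[(a)]
\item $\rho(v)\in\{\frac13,\frac23\}$, the polynomial $\bar g$ has at least three roots of odd multiplicity, and $C$ is the curve $T^2=\bar g(s)$, of genus at most two.
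\item $\rho(v)=\frac12$, the cubic $T^3+\bar f(s)T+\bar g(s)$ is separable, and $C$ is a component of the curve it defines. The genus of $C$ is at most four.
\item $\rho(v)=\frac12$, $d(v)\leq\frac12$, $P$ is of type $cE_8$, and $C$ has genus at most two.
\item $\rho(v)=1$, $d(v)=0$, and $C$ is elliptic.
\end{enumerate}
\end{lem}
\begin{proof}
By Proposition \ref{tate} (2), $\rho(v)$ is $\frac13$, $\frac12$, $\frac23$ or $1$. Proposition \ref{tate} (3) gives (a), and Lemma \ref{const} gives (d).

Let $\rho(v)=\frac12$. If the cubic is separable, we use Proposition \ref{tate} (4). At most one irreducible factor has degree $n\geq2$, and it defines a cover $C\to\Pp^1$ of degree $n$. The discriminant of the cubic has degree at most $10$, so the Hurwitz formula gives $2\,\mathrm{genus}(C)-2\leq-2n+10+(n-1)$. This proves (b).

Now suppose that the cubic has a double root $t$. Then $\bar f=-3t^2$ and $\bar g=2t^3$, so $t$ is a polynomial of degree at most one and $d(v)\leq\frac12$. The parent of $v$ has $\rho\leq\frac13$. If it has $\rho=\frac13$, then equality holds in Lemma \ref{conc} and $d(v)=\frac56$. If it has $\rho=\frac14$, then it is the root for $cE_7$, equality holds again, and $d(v)=\frac34$. Both are impossible. So the parent is the root for $cE_8$, and $\ell=2$.

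In the notation of Proposition \ref{tate} (5), $f_3$ is then the coefficient of $u^7$ in $f(\phi+u^2s,u)$, and $g_4$ is the coefficient of $u^{10}$ in $g(\phi+u^2s,u)$. Thus $\deg f_3\leq3$, and $\deg g_4=5$ because $g(z,0)$ has order five. Hence $tf_3+g_4$ has degree five. The fiber has type $I_1^*$, and $C$ is the curve $T^2=tf_3+g_4$. This is (c).
\end{proof}

Let $N(v)$ be the number of marked vertices among $v$ and its descendants. Then $N(v)=0$ if $\rho(v)>1$, and $N(P)$ is the value of $N$ at the root. We call a direction $\lambda$ at $v$ \emph{active} if $d_\lambda(v)>\rho(v)$.

\begin{lem}\label{act}
If $v'$ is the child of $v$ in a direction that is not active, then $N(v')=0$.
\end{lem}
\begin{proof}
By Lemma \ref{conc} we have $\rho(v')\geq1$, so no proper descendant of $v'$ is admissible. If $\rho(v')=1$, the same lemma gives $d(v')=d_\lambda(v)=\rho(v)>0$. Then $v'$ is not marked, by Lemma \ref{mark}.
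\end{proof}

\subsection{Counting marked vertices}
\begin{pro}\label{ce}
We have $N(P)\leq2$. If $N(P)=2$, then $P$ is of type $cE_8$ and both curves are elliptic. The curves have genus at most $1$, $3$ and $4$ for the types $cE_6$, $cE_7$ and $cE_8$ respectively.
\end{pro}
\begin{proof}
We prove the following statement for admissible vertices, by descending induction on $\rho(v)$.
\begin{itemize}
\item[$(*)$] $N(v)\leq2$. If $N(v)=2$, then $\rho(v)\leq\frac12$, $d(v)=\frac56$, and both curves are elliptic.
\end{itemize}

First assume that $\rho(v)\geq\frac14$. Then $v$ has at most one active direction. For $\rho(v)\geq\frac12$ this follows from \eqref{sum}. For $\rho(v)=\frac13$ an active direction is a root of $\bar g\neq0$ of multiplicity at least three, and $\deg\bar g\leq5$. For $\rho(v)=\frac14$ it is a multiple root of $\bar f\neq0$, and $\deg\bar f\leq3$.

If $v$ is not marked, or has no active direction, then $(*)$ follows from Lemma \ref{act} and the induction hypothesis. So assume that $v$ is marked and has an active direction. Translating $s$, we may assume that this direction is $\lambda=0$. Let $v'$ be the corresponding child. Cases (c) and (d) of Lemma \ref{mark} do not occur, since $d(v)\leq\rho(v)$ there.

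In case (a), the polynomial $\bar g$ has degree at most five and at least three roots of odd multiplicity. So $\ord_0\bar g\leq3$. Since the direction is active, we must have $\rho(v)=\frac13$ and $\ord_0\bar g=3$, and $\bar g$ has two further simple roots. Hence $C$ is elliptic, $d(v)=\frac56$, and $\rho(v')\geq\frac13+1-\frac12=\frac56$.

In case (b), the inequality $d_0(v)>\frac12$ gives $\bar f=\gamma s^3$ and $\bar g=\gamma_0s^4+\gamma_1s^5$ for constants $\gamma,\gamma_0,\gamma_1$. Putting $T=sT'$, we see that $C$ is a component of the plane cubic
\[T'^3+\gamma sT'+\gamma_0s+\gamma_1s^2=0.\]
This cubic is singular if $\gamma_0=0$, and has degree at most one in $s$ if $\gamma_1=0$. As $C$ is not rational, $\gamma_0\gamma_1\neq0$. Hence $C$ is elliptic, $d(v)=\frac56$, and $\rho(v')\geq\frac12+1-\frac23=\frac56$.

In both cases $N(v')\leq1$ by induction, and a marked vertex with $\rho\geq\frac56$ is as in Lemma \ref{mark} (d). This proves $(*)$ when $\rho(v)\geq\frac14$.

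It remains to consider $\rho(v)=\frac16$. Then $v$ is the root for $cE_8$. It is not marked, and its active directions are the multiple roots of the quintic $\bar g$. If there is at most one, we conclude by induction. Otherwise there are exactly two, each of multiplicity at most three. The two children have $\rho\geq\frac23$ and $d\leq\frac12$, so each contributes at most one marked vertex. Such a vertex is as in Lemma \ref{mark} (d), or as in (a) with $\deg\bar g=3$. Its curve is elliptic. This proves $(*)$, and hence the first two assertions.

The genus bound for $cE_8$ is contained in Lemma \ref{mark}. For $cE_6$ and $cE_7$ we have $\deg\bar g\leq4$ at every vertex. So the curve is elliptic in case (a), and is a plane curve of degree at most four in case (b). Case (b) does not occur for $cE_6$, where no vertex has $\rho=\frac12$.
\end{proof}

\begin{ex}\label{exce}
The following table lists marked vertices $v_{\phi,\ell}$ for some isolated singularities. The divisors are low by Proposition \ref{ell} (3).
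\[\begin{tabular}{l|c|l|l|l|c}
Type & $f$ & $g$ & $(\phi,\ell)$ & $\rho$ & genus\\\hline
$cE_6$ & $0$ & $z^4+u^4$ & $(0,1)$ & $1/3$ & $1$\\
$cE_7$ & $z^3$ & $u^9$ & $(0,2)$ & $1/2$ & $3$\\
$cE_8$ & $0$ & $z^5+u^{15}$ & $(0,3)$ & $1/2$ & $4$\\\hline
$cE_8$ & $0$ & $z^5+z^3u^4+u^{12}$ & $(0,2)$, $(0,3)$ & $1/3$, $1$ & $1,1$\\
$cE_8$ & $0$ & $z^5+z^4u^3+u^{18}$ & $(0,3)$, $(0,4)$ & $1/2$, $1$ & $1,1$\\
$cE_8$ & $0$ & $(z^2-u^3)((z-u)^2-u^3)(z+u)$ & $(0,2)$, $(u,2)$ & $1$, $1$ & $1,1$
\end{tabular}\]
The examples of genus three and four are taken from \cite{s1}. The last three rows illustrate the three places in the proof of Proposition \ref{ce} where a second divisor can arise. The first of them is Example \ref{two}.
\end{ex}

\section{Points of type $cE/2$ and $cD/3$}\label{snon}
In this section $r\in\{2,3\}$. We have $\ord f\geq4$ and $\ord g=6-r$. The monomials of $f$ have degrees congruent to $4$ modulo $r$, and those of $g$ have degrees congruent to $6$.

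\subsection{Admissible valuations}
\begin{lem}\label{list}
An admissible valuation is one of the following monomial valuations, for suitable linear coordinates $z,u$.
\begin{enumerate}[(1)]
\item $v_0$, with $v_0(z)=v_0(u)=\frac1r$.
\item $v_i$, with $v_i(z)=1+\frac ir$ and $v_i(u)=\frac ir$, where $1\leq i\leq r$.
\item $v_*$, with $v_*(z-\lambda u^3)=\frac52$ and $v_*(u)=\frac12$, where $r=2$ and $\lambda\in\Cc$.
\end{enumerate}
\end{lem}
\begin{proof}
By Proposition \ref{ell} (1) we have $6(w-1)\leq v(g)\leq(6-r)w$, so $w\leq6/r$. If $w=\mu$, then $v$ is a multiple of $\ord$ by Lemma \ref{val} (1), and $v=v_0$.

Otherwise the center of $v$ on the blow-up of the origin is a point. So we can choose linear coordinates with $v(u)=\mu<v(z)$, and then $v(z)\geq\mu+1$. If $w=\mu+1$, then $v=v_i$ with $i=r\mu$, again by Lemma \ref{val} (1). In the remaining case $w\geq\mu+2>2$. Hence $r=2$, $w=\mu+2$ and $\mu\in\{\frac12,1\}$.

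Let $\mu=\frac12$. By Lemma \ref{val} (2), $v$ is monomial with $v(z-\lambda u^3-\lambda'u^4)=\frac52$ for some constants $\lambda,\lambda'$. The value of the semi-invariant $z-\lambda u^3$ lies in $\frac12+\Z$. So $\lambda'=0$ and $v=v_*$.

Let $\mu=1$. Then $v$ is unramified in $\Cc(B)=K(u)$. By Lemma \ref{val} (2) it is monomial with $v(z_1)=3$ and $v(u)=1$, where $z_1=z-\lambda u^2$. We have $\lambda\neq0$, since otherwise $v$ would take only even values on $K$. Every monomial $z_1^pu^q$ of $g$ satisfies $3p+q\geq12$, and $\ord g=4$. So the initial form of $g$ for the weights $(2,1)$ on $(z,u)$ is a non-zero multiple of $(z-\lambda u^2)^4$. This form is not $G$-invariant, while $g$ is. Hence this case does not occur.
\end{proof}

For $v_0$ we have $k=\frac1r-1$, $v_0(f')\geq4$ and $v_0(g')=5$. The fiber has type $II^*$, so $v_0$ is not marked.

Each of the other valuations determines the linear form $z$ up to a scalar, and we say that it \emph{belongs to} $z$. Fix $z$ and let $j$ be its multiplicity in the leading form of $g$.

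For $v_i$ we have $w-1=\mu$, and $\kappa(v_i)=\Cc(s)$ with $s=z^i/u^{i+r}$. Moreover
\begin{equation}\label{wt}
v_i\Big(\frac{z^pu^q}{u^4}\Big)=p+\frac ir(p+q-4),\qquad v_i\Big(\frac{z^pu^q}{u^6}\Big)=p+\frac ir(p+q-6).
\end{equation}
For a monomial of the leading form of $g$ the second value is $p-i$. For all other monomials of $f$ and $g$ the relevant value is non-negative. So $v_i$ is admissible if and only if $i\leq j$. In that case we take $h=u$. Then
\begin{equation}\label{red}
v_i(g')\leq j-i,\qquad f'\equiv f_0,\qquad g'\equiv g_0+\gamma s\pmod{\pi},
\end{equation}
where $f_0,g_0$ are the coefficients of $\Gamma_z$, and the constant $\gamma$ is non-zero exactly when $i=j$.

\begin{lem}\label{star}
Assume that a valuation $v_*$ belonging to $z$ is admissible. Then $j=4$, $\lambda$ is uniquely determined, $f_0=g_0=0$, and $u^8$ does not appear in $g$. The valuation $v_1$ is not marked. At most one non-rational low divisor lies over $v_*$, and it is ruled over an elliptic curve.
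\end{lem}
\begin{proof}
Put $z_1=z-\lambda u^3$. The monomials $z_1^pu^q$ of $f$ satisfy $5p+q\geq12$, and those of $g$ satisfy $5p+q\geq18$. In particular $j=4$. The valuation $v_1$ is also monomial in $z_1,u$, and the inequalities give
\[f=\gamma_2z_1^2u^2+(\text{terms with }3p+q>8),\]
\[g=\gamma_4z_1^4+\gamma_3z_1^3u^3+(\text{terms with }3p+q>12),\]
where $\gamma_4\neq0$. Thus $\lambda$ is the unique root of multiplicity at least three of the initial form of $g$ for $v_1$, regarded as a quartic in $z/u^3$. Also $f(0,u)$ has order at least $8$ and $g(0,u)$ has order at least $12$.

The fiber over $v_1$ has type $I_0^*$, with cubic $T^3+\gamma_2s^2T+\gamma_3s^3+\gamma_4s^4$, where $s=z_1/u^3$. After putting $T=sT'$ and dividing by $s^3$, this becomes linear in $s$. So $v_1$ is not marked.

For $v_*$ take $h=u^3$. The monomial $z_1^4$ shows that $v_*(g')\leq1$, so $\ve\in\{0,\frac16\}$. If $\ve=0$, then $\bar f$ and $\bar g$ are polynomials in the generator $z_1/u^5$ of $\kappa(v_*)$, of degrees at most $2$ and $3$. The last assertion follows from Lemma \ref{const} and Proposition \ref{tate} (2).
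\end{proof}

\subsection{Counting divisors}
Let $N_z$ be the number of non-rational low divisors over the valuations belonging to $z$. If $j=0$, none of these valuations is admissible.

\begin{pro}\label{dir}
Assume that $j\geq1$.
\begin{enumerate}[(1)]
\item If $\Gamma_z$ is smooth, then $N_z=\min\{j-1,r\}$. The divisors are ruled over $\Gamma_z$ and have discrepancies $\frac ir$ for $1\leq i\leq N_z$.
\item If $\Gamma_z$ is singular, then $N_z\leq1$, and $N_z=0$ when $j\leq2$. The curve has genus one if $r=3$ and genus at most three if $r=2$.
\end{enumerate}
\end{pro}
\begin{proof}
Suppose that $(f_0,g_0)\neq(0,0)$. By Lemma \ref{star} no $v_*$ is admissible. By \eqref{red} and Lemma \ref{const}, the fiber over an admissible $v_i$ has a non-rational component exactly when $i<j$ and $\Gamma_z$ is smooth. This component is low, of discrepancy $\frac ir$, by Proposition \ref{ell}. This proves (1), and it proves (2) when $\Gamma_z$ is nodal.

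Now let $f_0=g_0=0$. If $i=j$, then $v_i$ is not marked, by Lemma \ref{const}. If $i<j$, then $\ve>0$, and $v_i$ can be marked only if $v_i(g')\geq2$, by Proposition \ref{tate} (2). By \eqref{red} this leaves
\[(j,i)=(3,1),\ (4,1),\ (4,2).\]

Let $j=3$. Then only $v_1$ can be marked, and in that case $\ve=\frac13$. Take $\pi=u^r$. By \eqref{wt}, $\bar g$ is a cubic polynomial in $s$. So there is at most one non-rational component, and its curve is elliptic.

Let $j=4$, so that $r=2$. For $v_1$ take $\pi=u^2$. We have $\ve\leq\frac12$. If $\ve=\frac13$, then $\deg\bar g\leq2$ by \eqref{wt}, and $v_1$ is not marked. If $\ve=\frac12$, then $\deg\bar f\leq2$ and $\deg\bar g=4$. The cubic $T^3+\bar fT+\bar g$ is then separable and defines a plane quartic. So there is at most one non-rational component, and its curve has genus at most three.

For $v_2$ take $\pi=z/u$. If $v_2$ is marked, then $\ve=\frac13$ and
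\[\bar g=\gamma's+\gamma''+\gamma'''s^{-1},\qquad s=z^2/u^4,\]
where $\gamma',\gamma'',\gamma'''$ are the coefficients of $z^4$, $z^2u^4$ and $u^8$ in $g$. The curve $T^2=\bar g$ has genus at most one, and it is rational if $\gamma'''=0$. So $u^8$ appears in $g$. Then $v_1(g')=1$, and $v_1$ is not marked.

Finally, if some $v_*$ is admissible, then Lemma \ref{star} and the preceding paragraph show that neither $v_1$ nor $v_2$ is marked, and that $v_*$ is unique. In every case $N_z\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
We have $N(P)=\sum_zN_z$, where $z$ runs over the linear factors of the leading form of $g$ up to scalars. Their multiplicities add up to $6-r\leq4$. By Proposition \ref{dir}, a simple factor contributes nothing, a double factor contributes at most one divisor, and any factor contributes at most two. Hence $N(P)\leq2$. Equality holds exactly when one factor contributes two divisors, or two double factors contribute one each. By the same proposition these are the cases (1) and (2).
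\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm}]
The row $cA/r$ is Prokhorov's theorem \cite{p}. The next two rows follow from Proposition \ref{conic}, and they are sharp by Example \ref{excon}. The rows $cE_n$ follow from Proposition \ref{ce}, and they are sharp by Example \ref{exce}.

The last two rows follow from Proposition \ref{dir} and the proof of Theorem \ref{crit}. To see that they are sharp, take $f=0$. Then $N(P)=2$ for $r=3$, $g=z^3+u^6$ and for $r=2$, $g=z^4+u^6$. For $r=2$ and $g=z^4+u^{12}$, the valuation $v_1$ gives the curve $T^3+s^4+1=0$ of genus three.

Every non-rational curve that we have found is elliptic or is a double or triple cover of $\Pp^1$. This gives the bound on the gonality.
\end{proof}

\end{document}
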